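\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Curv}{\mathrm{Curv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A sharp dual Connectedness Lemma for Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nienhaus and Wulle have shown that the dual formulation of Wilking's Connectedness Lemma fails for Alexandrov spaces. We determine the statement that replaces it. In a closed $n$-dimensional Alexandrov space with curvature at least $1$, the complement of a closed totally geodesic subspace of codimension $k$ has no homology above degree $n-\lfloor n/k\rfloor$. For all $k\ge2$ and $n\ge 2k+1$ this degree is attained by a totally convex subspace. Hence the dual formulation holds for Alexandrov spaces exactly when $k=1$ or $n\le 2k$.
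\end{abstract}
\maketitle

\section{Introduction}

When a theorem about positively curved manifolds breaks down for singular spaces, one would like to know by how much. \textit{Can singularities destroy the topological conclusion entirely, or do they only weaken it?} We answer this for the dual form of the following result.

\begin{theorem*}[Connectedness Lemma \cite{Wil03}]
If $N^{n-k}$ is a closed totally geodesic submanifold of a closed positively curved manifold $M^n$, then the pair $(M,N)$ is $(n-2k+1)$-connected.
\end{theorem*}

Duality converts this into information about the complement; see \cite[Section 2]{NW26} for a proof.

\begin{theorem*}[Dual formulation]
Under the same assumptions, $H_i(M\setminus N;R)$ vanishes for every ring $R$ and all $i\ge 2k-1$.
\end{theorem*}

For Alexandrov spaces, suspensions show that the first statement is false, although Frankel's theorem survives by work of Petrunin \cite{Pet98}. In 2007 Wilking asked about the second. Nienhaus and Wulle \cite{NW26} recently gave a negative answer: for $m\ge3$ they describe a totally convex subspace of codimension $3$ in a space of dimension $3m-1$ whose complement is homotopy equivalent to $\C\mathbb P^m$. Joins give further examples of codimension $3$. They also state, without a construction, that there are examples of codimension $2$. In the other direction, following an observation of Lytchak, they prove the dual formulation in codimension $1$.

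This leaves open for which $(n,k)$ the dual formulation fails, and how high the homology of the complement can reach. We settle both questions. Throughout, \emph{closed} means compact without boundary.

\begin{thmA}
Let $A^n$ be a closed Alexandrov space with $\Curv\ge1$ and let $N^{n-k}\subset A$ be a closed totally geodesic subspace, $1\le k<n$. Then for every coefficient ring $R$,
\[H_i(A\setminus N;R)=0\qquad\text{for } i>n-\lfloor n/k\rfloor .\]
\end{thmA}

\begin{thmB}
For all $k\ge2$ and $n\ge2k+1$ there are a closed Alexandrov space $A^n$ with $\Curv\ge1$ and a closed totally convex subspace $N^{n-k}\subset A$ with
\[H_{n-\lfloor n/k\rfloor}(A\setminus N;\Z_2)\ne0 .\]
If $k$ is odd, or if $k\ge3$ and $n=2k+1$, then $\Z_2$ may be replaced by any nonzero ring.
\end{thmB}

The number $n-\lfloor n/k\rfloor$ is $0$ for $k=1$. For $k\ge 2$ it is nondecreasing in $n$, equals $2k-2$ at $n=2k$, and equals $2k-1$ at $n=2k+1$. We obtain:

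\begin{cor*}
The dual formulation holds for all pairs $N^{n-k}\subset A^n$ as in Theorem A if and only if $k=1$ or $n\le 2k$.
\end{cor*}

For $k\ge3$, iterated suspensions of the example with $n=2k+1$ show, as in \cite[Section 3]{NW26}, that the dual formulation fails over every nonzero ring in every dimension $n\ge 2k+1$. For even $k$ we claim optimality of the degree in general only over $\Z_2$. Theorem A also restores part of the ordinary formulation: if $A\setminus N$ is a topological manifold, Poincar\'e duality gives $H^i(A,N;\Z_2)=0$ for $i<\lfloor n/k\rfloor$.

We prove Theorem A by Morse theory for a perturbation of the distance from $N$. A critical point of index $I$ is already critical because of at most $n-I+1$ shortest paths to $N$. By second variation, each of these accounts for at most $k-1$ ascending directions. Thus $I\le(n-I+1)(k-1)$, which is the bound. Bounds of this shape are known in other settings, from Faltings' work on local cohomology \cite{Fal80} and from the work of Diederich and Forn\ae ss on $q$-convex functions with corners \cite{DF85}; the latter suggested the statement. For Morse theory of minima of smooth functions see \cite{GR97}.

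Two things are needed to carry out this count in an arbitrary Alexandrov space. First, we show that the critical points of a generic semiconcave function have a Morse index, realized by a Euclidean factor of the tangent cone (Proposition \ref{morse}). This combines Perelman's construction of concave functions \cite{Per94} with Moreau's regularization and Minty's parametrization from convex analysis; compare also Fu's Morse theory \cite{Fu89}. Second, Petrunin's second variation formula \cite{Pet98} concerns interior points of a shortest path, and we extend it to suitable variations of the endpoints (Proposition \ref{second}).

Section \ref{prelim} collects the tools, Section \ref{vanishing} proves Theorem A, and Section \ref{counter}, which can be read independently, proves Theorem B. The examples build on the symmetric products of \cite{NW26}, and the argument for their convexity is taken from there.

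\subsection*{AI disclosure}
This note, including its proofs, was written by an AI system.

\section{Preliminaries}\label{prelim}

Our references for Alexandrov geometry are \cite{BGP92,Pet07}. A \emph{closed totally geodesic subspace} of $A$ is a nonempty subset $N$ which, in its intrinsic metric, is a finite disjoint union of closed Alexandrov spaces of one dimension, and whose inclusion locally preserves distances. This covers locally convex closed subspaces. We call $N$ \emph{totally convex} if it contains all shortest paths of $A$ between its points.

We write $|xy|$ for distance, $T_p$ for the tangent cone, and $\log_px\in T_p$ for the vector of length $|px|$ tangent to a chosen shortest path. Semiconcave functions are understood to be locally Lipschitz. If $f$ is $\lambda$-concave near $p$, then $f(x)=f(p)+d_pf(\log_px)+o(|px|)$ and
\begin{equation}\label{taylor}
f(x)\le f(p)+d_pf(\log_px)+\tfrac\lambda2|px|^2 .
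\end{equation}
The point $p$ is \emph{critical} if $d_pf\le0$, that is, $\nabla_pf=0$. The function $|\nabla f|$ is lower semicontinuous. The gradient flow $\Phi_t$ increases $f$ at the rate $|\nabla f|^2$, is $e^{\lambda t}$-Lipschitz, and depends continuously on the $\lambda$-concave function $f$ \cite[Sections 1--2]{Pet07}.

In a space without boundary, every direction is the initial direction of a quasigeodesic defined on all of $\R$. This is a unit speed curve along which $\lambda$-concave functions are $\lambda$-concave \cite[Section 5 and Appendix A]{Pet07}. As in \cite{Pet98}, $\exp_zv$ is the point at time $|v|$ on a chosen quasigeodesic in the direction of $v$.

Suppose $\Curv\ge0$, let $\zeta$ be the direction of a shortest path from $z$ to $x$, and let either $v=\log_zy$ or $y=\exp_zv$. Then $|xy|^2\le|xz|^2-2|xz|\ip\zeta v+|v|^2$. So if $|xz|$ is bounded away from zero,
\begin{equation}\label{hinge}
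|xy|\le|xz|-\ip\zeta v+\frac{|v|^2-\ip\zeta v^2}{2|xz|}+O(|v|^3).
\end{equation}

At an interior point $z$ of a shortest path, $T_z=\R\times T_z^\perp$. We use the following result in the form given in \cite[Proposition 1.3]{ZZ10}.

\begin{Th}[Petrunin \cite{Pet98}]\label{petrunin}
Let $z_1\neq z_2$ be interior points of a shortest path in a closed Alexandrov space with $\Curv\ge1$, and let $\ell=|z_1z_2|$. Every positive null sequence has a subsequence $r$ for which there is an isometry of cones $\Pi\colon T_{z_1}^\perp\to T_{z_2}^\perp$ such that, for all $u,u'\in T^\perp_{z_1}$,
\[
|\exp_{z_1}(ru)\,\exp_{z_2}(r\Pi u')|\le \ell+\Big(\frac{|uu'|^2}{2\ell}-\frac\ell6\big(|u|^2+|u'|^2+\ip u{u'}\big)\Big)r^2+o(r^2).
\]
\end{Th}

The next lemma is the packing argument behind Perelman's concave functions \cite{Per94}.

\begin{lemma}\label{coordinates}
Every closed Alexandrov space $Z$ of dimension $\nu\ge 1$ admits a map $h\colon Z\to\R^L$ with semiconcave components such that $|(h\circ\sigma)'|\ge1$ almost everywhere along each unit speed shortest path $\sigma$. In particular $|d_xh(u)|\ge|u|$ for all $x\in Z$ and $u\in T_x$.
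\end{lemma}

\begin{proof}
Fix $p\in Z$. There is $c>0$ such that for every small $\delta$ we can find at least $c\delta^{1-\nu}$ points $z_l\ne p$ whose pairwise comparison angles at $p$ exceed $\delta$. This persists at all $x$ near $p$.

Let such an $x$ be an interior point of $\sigma$. The space of directions at $x$ is then a suspension, so a $\delta$-separated set has at most $C(\nu)\delta^{2-\nu}$ elements within $\delta/4$ of its equator. For $\delta$ small, the first variation formula therefore shows that some $|z_l\,\sigma(t)|$ has right derivative at $x$ of absolute value at least $\sin(\delta/4)$.

Cover $Z$ by finitely many such neighborhoods, and let the components of $h$ be large multiples of all the functions $|z_l\,\cdot|^2$. The last assertion holds for directions of shortest paths, since right derivatives of semiconcave functions are right continuous, and then for all directions by density.
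\end{proof}

By a \emph{cone} we mean a Euclidean cone with $\Curv\ge0$, of finite dimension and without boundary. It splits as $\R^e\times T'$, where the cone $T'$ contains no line. A \emph{flat} is a linear subspace of the factor $\R^e$. Two vectors at angle $\pi$ span a line, so they lie in $\R^e$. A function on a cone is \emph{superlinear} if it is Lipschitz, concave and positively homogeneous. Examples are $d_pf$, $-\ip\xi\cdot$ and $-|\cdot|$.

\begin{lemma}\label{linear}
Let $\ell$ be superlinear on a cone $\R^e\times T'$ as above.
\begin{enumerate}
\item If $\ell\ge0$, then $\ell=0$.
\item If $-\ell$ is superlinear too, then $\ell$ vanishes on $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a complete quasigeodesic $\ell$ is concave and nonnegative, hence constant. So all directional derivatives of $\ell$ vanish.

(2) Let $\kappa$ be the maximum of $|\ell|$ on the unit ball of $T'$. Along a complete quasigeodesic $\sigma$ in $T'$, the function $\ell$ is affine and $|\ell(\sigma(t))|\le\kappa(|\sigma(0)|+|t|)$. Its slope is thus at most $\kappa$ in absolute value, so $\ell$ is $\kappa$-Lipschitz on $T'$. If $\kappa>0$, a complete quasigeodesic leaving the vertex in a direction with $|\ell|=\kappa$ is therefore a line, a contradiction.
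\end{proof}

We also need a version of Carath\'eodory's theorem. It follows from the classical nerve proof of Helly's theorem.

\begin{lemma}\label{cara}
Let $\mathcal L$ be a nonempty family of superlinear functions on a cone $T$ of dimension $\nu$, compact with respect to uniform convergence on the unit ball. If $\min_{\ell\in\mathcal L}\ell\le0$ on $T$, then there are $j\le\nu+1$ members $\ell_1,\dots,\ell_j$ and weights $\lambda_a>0$ with $\sum\lambda_a=1$ and $\sum\lambda_a\ell_a\le0$.
\end{lemma}

\begin{proof}
For superlinear $\ell$ let $\Omega(\ell)$ be the set of unit vectors with $\ell>0$. It is homotopy equivalent to $\{u:\ell(u)-|u|^2/2>0\}$. If nonempty, the latter set is contracted to a point by the gradient flow of the $(-1)$-concave function $\ell-|\cdot|^2/2$. Also $\Omega(\ell)\cap\Omega(\ell')=\Omega(\min(\ell,\ell'))$.

Suppose first that $\mathcal L$ is finite, and take a minimal subfamily $\ell_1,\dots,\ell_j$ with $\min_a\ell_a\le0$. If $j\ge2$, the sets $\Omega(\ell_a)$ form a good cover of their union whose nerve is the boundary of a $(j-1)$-simplex. The union thus has the \v Cech cohomology of $\Sph^{j-2}$. Its dimension is at most $\nu-1$, so $j\le\nu+1$.

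In general, apply this to the functions $\ell-\delta|\cdot|$, with $\ell$ in a finite $\delta$-net of $\mathcal L$, and let $\delta\to0$. We get $\ell_1,\dots,\ell_{\nu+1}\in\mathcal L$ with $\min_a\ell_a\le0$. The set
\[\{y\in\R^{\nu+1}:\text{ there is }u\in T\text{ with }y_a\le\ell_a(u)\text{ for all }a\}\]
is convex and misses the open positive orthant. A separating hyperplane gives nonnegative weights, and we discard those that vanish.
\end{proof}

\section{The vanishing theorem}\label{vanishing}

In this section $A^n$ is closed with $\Curv\ge1$, and $h\colon A\to\R^L$ is given by Lemma \ref{coordinates}.

\subsection{Generic semiconcave functions}

\begin{Prop}\label{morse}
Let $f_0$ be semiconcave on an open subset of $A$, and put $f_s=f_0+s\cdot h$. For almost every $s\in(0,\infty)^L$, each critical point $p$ of $f=f_s$ is isolated and there is a flat $E\subset T_p$ with the following properties.
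\begin{enumerate}
\item[(a)] For each $w\in E$ there are points $x_r$, defined for small $r>0$, with $f(x_r)\ge f(p)$ and $r^{-1}\log_px_r\to w$ as $r\to0$.
\item[(b)] Let $\Omega=\{f>f(p)\}$. Each neighborhood $V'$ of $p$ contains an open neighborhood $V$ such that $H_i(V,V\cap\Omega;R)\to H_i(V',V'\cap\Omega;R)$ is zero for all $i\ne\dim E$.
\end{enumerate}
\end{Prop}

We call $\dim E$ the \emph{index} of $p$. It counts ascending directions.

\begin{proof}
\emph{Step 1: charts.} Call $(p,s)$ a critical pair if $s\in(0,\infty)^L$ and $p$ is critical for $f_s$. Fix one, put $h_p=h-h(p)$, and for $t\in\R^L$ let
\[G_t=f_s+t\cdot h_p-\tfrac\mu2|h_p|^2 .\]
Along a unit speed shortest path we have, as distributions,
\[G_t''=f_0''+\sum_l\big(s_l+t_l-\mu (h_p)_l\big)h_l''-\mu|h'|^2 .\]
Choose $\lambda\ge0$ such that $f_0$ and all $h_l$ are $\lambda$-concave near $p$, and let $\mu=1+\lambda(1+2\sum s_l)$. Near $p$ and for small $t$, the coefficient of $h_l''$ lies in $(0,2s_l)$. So $G_t$ is $(-1)$-concave on a fixed neighborhood of $p$ for all small $t$. Any $\mu>0$ with this last property will be said to define a \emph{chart} at $(p,s)$.

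As $d_pG_0=d_pf_s\le0$, the function $G_0$ has a strict maximum at $p$. Hence on a fixed small ball around $p$, and for small $t$, the function $G_t$ has a unique maximum point $P(t)$. It lies in the interior, it is the only critical point there, and $G_t(x)\le G_t(P(t))-\frac12|xP(t)|^2$. Adding two such inequalities gives
\[|P(t)P(t')|^2\le(t-t')\cdot\big(h(P(t))-h(P(t'))\big),\]
so $P$ is Lipschitz. Put $S(t)=t-\mu h_p(P(t))$. Since $d_xG_t=d_xf_{s+t-\mu h_p(x)}$, every critical pair $(p',s')$ near $(p,s)$ equals $(P(t'),s+S(t'))$ for $t'=s'-s+\mu h_p(p')$. The same $\mu$ defines a chart at $(p',s')$. Its functions are $G_{t'+t}$ up to additive constants, and its map $S$ is $t\mapsto S(t'+t)-S(t')$.

By Rademacher's theorem and the area formula, almost every value of the Lipschitz map $S$ is attained only at points where $S$ is differentiable with invertible derivative. Countably many charts cover all critical pairs. So for almost every $s$, every critical pair $(p,s)$ has a chart in which $S$ has an invertible derivative at $0$. Fix such $s$, $p$ and $\mu$, and write $f=f_s$. A critical point $p'$ of $f$ near $p$ is $P(t')$ for a small zero $t'$ of $S$. Then $t'=0$, so $p$ is isolated.

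\emph{Step 2: a Euclidean model.} The function $\phi(t)=G_t(P(t))$ is a maximum of affine functions and has the continuous subgradient $h_p\circ P$. Thus it is $C^1$ with $\nabla\phi=h_p\circ P$. This gradient is differentiable at $0$, and its derivative $J$ is symmetric. Let $W\subset\R^L$ be the sum of the eigenspaces of $J$ with eigenvalue greater than $1/\mu$. From $f(P(t))=\phi(t)-t\cdot\nabla\phi(t)+\frac\mu2|\nabla\phi(t)|^2$ we get
\begin{equation}\label{expansion}
f(P(t))=f(p)+\tfrac12\,t\cdot(\mu J^2-J)t+o(|t|^2).
\end{equation}
The quadratic term is positive definite on $W$. Define
\begin{equation}\label{psi}
\Psi(t)=\phi(t)-\frac{|t|^2}{2\mu}=\max_x\Big(f(x)-\frac1{2\mu}|t-\mu h_p(x)|^2\Big),
\end{equation}
the maximum being taken over the small ball. Then $\Psi(0)=f(p)$ and $\nabla\Psi=-S/\mu=(J-1/\mu)t+o(|t|)$. The matrix $J-1/\mu$ is invertible, so it is positive definite on $W$ and negative definite on $W^\perp$.

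Write $t=t_++t_-\in W\oplus W^\perp$ and fix a small $\theta>0$. Let $O$ be a sufficiently small ball around $0$, and let $0\neq t\in O$. If $|t_-|\le\theta|t_+|$, then $\Psi(t)>f(p)$. Otherwise $\nabla\Psi(t)\cdot t_-<0$, and in particular $\Psi(t)<f(p)$ if $t_+=0$. Scaling $t_-$ to zero therefore gives a homotopy equivalence
\begin{equation}\label{model}
\big(O,\,O\cap\{\Psi>f(p)\}\big)\simeq(W,\,W\setminus0).
\end{equation}

\emph{Step 3: the flat.} Fix $t\in\R^L$. Let $u_+$ and $u_-$ be any subsequential limits, as $r\to0$, of $r^{-1}\log_pP(rt)$ and $r^{-1}\log_pP(-rt)$. Then $d_ph(u_\pm)=\pm Jt$, and $d_pf(u_\pm)=0$ by \eqref{expansion}. As $d_pf$ is concave and nonpositive, it vanishes on a shortest path from $u_+$ to $u_-$. Since $d_pf=d_pf_0+\sum s_ld_ph_l$ is a sum of concave functions and $s_l>0$, each $d_ph_l$ is affine on this path. So $d_ph$ vanishes at the midpoint, which by Lemma \ref{coordinates} is the vertex.

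Thus $u_+=-u_-$ lies in the Euclidean factor $\R^e$ of $T_p$. In particular $u(t)=u_+$ does not depend on the subsequence. The set $\{u\in\R^e:d_pf(u)=d_pf(-u)=0\}$ is a linear subspace. On it $d_ph$ is linear, by the argument just given, and injective. Since $d_ph(u(t))=Jt$, the map $u$ is linear and is injective on $W$. Put $E=u(W)$. By \eqref{expansion}, the points $x_r=P(rt)$ with $t\in W$ satisfy (a).

\emph{Step 4: homology.} Choose $\rho$ such that $B(p,3\rho)$ lies in $V'$ and in the small ball. Choose $O$ as in Step 2 with $P(O)\subset B(p,\rho)$, and $V\subset B(p,\rho)$ with $\mu h_p(V)\subset O$. By \eqref{psi}, $f(x)\le\Psi(\mu h_p(x))$ and $\Psi(t)\le f(P(t))$. So we have maps of pairs
\[(V,V\cap\Omega)\xrightarrow{\ \mu h_p\ }(O,O\cap\{\Psi>f(p)\})\xrightarrow{\ P\ }(V',V'\cap\Omega).\]
For $x\in V$, follow the gradient curve of $G_{\mu h_p(x)}$ starting at $x$. At time $\tau$ it is within $2\rho e^{-\tau}$ of $P(\mu h_p(x))$, so it stays in $B(p,3\rho)$. Up to a constant, $G_{\mu h_p(x)}$ equals $f-\frac\mu2|h-h(x)|^2$, so $f\ge f(x)$ along the curve. These curves depend continuously on $x$. They give a homotopy of pairs from the inclusion to the above composition, and (b) follows from \eqref{model}.
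\end{proof}

\begin{cor}\label{global}
Let $f$ be as in Proposition \ref{morse}. If $\{f\ge c_0\}$ is compact and all critical points in it have index at most $D$, then $H_i(\{f>c_0\};R)=0$ for $i>D$.
\end{cor}

\begin{proof}
Put $U_c=\{f>c\}$ for $c\ge c_0$. The critical set is closed and discrete, so $\{f\ge c_0\}$ contains finitely many critical points. If $(c',c]$ contains no critical value, the gradient flow moves every compact subset of $U_{c'}$ into $U_c$, and $H_*(U_{c'},U_c)=0$. As $U_c$ is empty for large $c$, it remains to show that $H_i(U_{c'},U_c)=0$ for $i>D$ when $c$ is the only critical value in $(c',c]$.

Take disjoint neighborhoods in $U_{c'}$ of the critical points at level $c$, and let $V$ be the union of the smaller neighborhoods given by (b). We claim that $\Phi_1(U_{c''})\subset V\cup U_c$ for $c''<c$ close to $c$. Otherwise a limit gives a point $x$ with $f(x)=f(\Phi_1x)=c$ and $\Phi_1x\notin V$. But the equality forces $x$ to be critical, so $\Phi_1x=x\in V$.

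The isomorphism $H_i(U_{c''},U_c)\to H_i(U_{c'},U_c)$ therefore factors through $H_i(V\cup U_c,U_c)\cong H_i(V,V\cap U_c)$. By (b) it is zero for $i>D$.
\end{proof}

\subsection{Second variation at the endpoints}

Let $\gamma\colon[0,d]\to A$ be a shortest path from $p$ to $q$, with directions $\xi\in T_p$ and $\eta\in T_q$ pointing along it. Call a positive null sequence $r$ \emph{adapted} to $\gamma$ if the estimate of Theorem \ref{petrunin} holds along $r$ for every pair $\gamma(\tau),\gamma(d-\tau)$ with $\tau\in\{d/3,d/4,\dots\}$. By a diagonal argument, there is a sequence adapted to any finite set of shortest paths. We fix a nonprincipal ultrafilter on $\mathbb N$ and understand limits and the symbols $o$ and $O$ along it. Indices of sequences are suppressed.

Let $E\subset T_p$ be a flat with $\xi\notin E$. Then $\|w\|^2=|w|^2-\ip\xi w^2$ defines a Euclidean norm on $E$. A \emph{tame variation} of $p$ along $E$ assigns to each $w\in E$ a sequence of points $x=x(w)$, with $x(0)=p$, such that $r^{-1}\log_px\to w$ and
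\begin{equation}\label{tame}
|xq|\ge d-\ip\xi{\log_px}-C_wr^2
\end{equation}
for some constant $C_w$. Tame variations of $q$ are defined symmetrically.

\begin{Prop}\label{second}
Let $r$ be adapted to $\gamma$, and let $x(w)$ and $y(w')$ be tame variations of $p$ and $q$ along flats $E$ and $E'$. There is a linear subspace $F\subset E\times E'$ of codimension at most $n-1$ such that every $(w,w')\in F$ satisfies $\|w\|=\|w'\|$ and, with $x=x(w)$ and $y=y(w')$,
\[|xy|\le d-\ip\xi{\log_px}-\ip\eta{\log_qy}-\tfrac d2\|w\|^2r^2+o(r^2).\]
\end{Prop}

\begin{proof}
Fix $\tau\in\{d/3,d/4,\dots\}$ and put $z=\gamma(\tau)$. For $x=x(w)$ put $b=\ip\xi{\log_px}$. By \eqref{hinge} at $p$,
\begin{equation}\label{xz}
|xz|\le\tau-b+\frac{\|w\|^2}{2\tau}r^2+o(r^2).
\end{equation}
Together with \eqref{tame} and the triangle inequality, this gives $|xz|=\tau-b+O(r^2)$.

Write the direction of a shortest path from $z$ to $x$ as $\zeta=(-\cos\alpha,\omega)\in\R\times T_z^\perp$, where $|\omega|=\sin\alpha$ and $(1,0)$ points to $q$. Euclidean hinge comparison at $z$ gives
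\[|xq|\le|xz|+|zq|-\frac{|xz|\,|zq|}{|xz|+|zq|}(1-\cos\alpha).\]
Comparing this with \eqref{tame} and \eqref{xz}, we see that $\alpha=O(r)$, and that $\Lambda_\tau(w)=\lim\tau\omega/r\in T_z^\perp$ satisfies
\begin{equation}\label{norm}
|\Lambda_\tau(w)|^2\le\frac d{d-\tau}\big(\|w\|^2+2C_w\tau\big).
\end{equation}

For $x_1=x(w_1)$ and $x_2=x(w_2)$, hinge comparison at $z$ gives
\[|x_1x_2|^2\le(|x_1z|-|x_2z|)^2+|x_1z|\,|x_2z|\big(|\omega_1\omega_2|^2+O(r^4)\big).\]
Divide by $r^2$ and pass to the limit. The left side tends to $|w_1-w_2|^2$ and the first term on the right to $\ip\xi{w_1-w_2}^2$. Hence
\begin{equation}\label{noncontr}
\|w_1-w_2\|\le|\Lambda_\tau(w_1)\,\Lambda_\tau(w_2)| .
\end{equation}
In particular $|\Lambda_\tau(w)|\ge\|w\|$. Put $x^*=\exp_z(r\Lambda_\tau(w))$. We have $\ip\zeta{r\Lambda_\tau(w)}=r^2|\Lambda_\tau(w)|^2/\tau+o(r^2)$, so \eqref{hinge} at $z$ and \eqref{xz} yield
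\begin{equation}\label{cost}
|xx^*|\le|xz|-\frac{|\Lambda_\tau(w)|^2}{2\tau}r^2+o(r^2)\le\tau-b+o(r^2).
\end{equation}

The same construction at $q$ gives $\Lambda'_\tau\colon E'\to T^\perp_{\gamma(d-\tau)}$ and points $y^*$. By Theorem \ref{petrunin} we may identify all the cones $T^\perp_{\gamma(\tau)}$ with one cone $T^\perp$ of dimension $n-1$. We identify $T^\perp_{\gamma(d-\tau)}$ with $T^\perp_{\gamma(\tau)}$ by the isometry $\Pi$ belonging to $r$. Put $u=\Lambda_\tau(w)$ and $u'=\Lambda'_\tau(w')$. Estimating $|xy|\le|xx^*|+|x^*y^*|+|y^*y|$ by \eqref{cost} and Theorem \ref{petrunin}, we get
\begin{multline}\label{total}
\lim\frac{|xy|-d+\ip\xi{\log_px}+\ip\eta{\log_qy}}{r^2}\\
\le\frac{|uu'|^2}{2(d-2\tau)}-\frac{d-2\tau}6\big(|u|^2+|u'|^2+\ip u{u'}\big).
\end{multline}
The left side, which may be $-\infty$, does not depend on $\tau$.

Let $\Lambda$ and $\Lambda'$ be the pointwise ultralimits of $\Lambda_\tau$ and $\Lambda'_\tau$ as $\tau\to0$. By \eqref{norm} and \eqref{noncontr}, $\Lambda$ is noncontracting for $\|\cdot\|$ and $|\Lambda(w)|=\|w\|$. So $\Lambda(w)$ and $\Lambda(-w)$ are opposite vectors and lie in the Euclidean factor $\R^e$ of $T^\perp$, where $e\le n-1$. Moreover $\Lambda$ does not increase scalar products. Being odd, it preserves them, and so it is a linear isometric embedding. The same holds for $\Lambda'$. Let $F$ be the kernel of $(w,w')\mapsto\Lambda(w)-\Lambda'(w')\in\R^e$. On $F$, the right side of \eqref{total} tends to $-\frac d2\|w\|^2$.
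\end{proof}

\subsection{Proof of Theorem A}

Let $0<\varepsilon<1/2$. Apply Lemma \ref{coordinates} to the components of $N$ to get a map $h^N$, and put $\chi=\delta\sum_lh_l^N$ with $\delta>0$. Define
\[f_0(x)=\min_{y\in N}\big(|xy|+\chi(y)\big).\]
This function is $1$-Lipschitz on $A$ and semiconcave on $A\setminus N$. Let $f=f_0+g$, where $g=s\cdot h$ is generic in the sense of Proposition \ref{morse} on $A\setminus N$. We take $\delta$ and $s$ so small that $\chi$ and $g$ are $\varepsilon$-concave, locally $\varepsilon$-Lipschitz, and at most $\varepsilon$ in absolute value. Then $f$ differs from the distance $d_N$ to $N$ by at most $2\varepsilon$, so
\[\{d_N>12\varepsilon\}\subset\{f>10\varepsilon\}\subset\{f\ge10\varepsilon\}\subset\{d_N\ge8\varepsilon\}.\]
Every cycle in $A\setminus N$ lies in the first set for small $\varepsilon$. By Corollary \ref{global}, it suffices to show that a critical point $p$ with $f(p)\ge10\varepsilon$ has index $I\le n-\lfloor n/k\rfloor$. Let $E\subset T_p$ be its flat, and write $T_p=E\times T$.

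Call a shortest path from $p$ to a point $q\in N$ \emph{optimal} if $f_0(p)=|pq|+\chi(q)$. Optimal paths have length at least $8\varepsilon$.

\emph{The tangent cone of $N$ at an endpoint is a flat.} Let $\eta$ be the direction at $q$ of an optimal path. By minimality, the superlinear function $d_q\chi-\ip\eta\cdot$ is nonnegative on $T_qN\subset T_qA$. As $N$ has no boundary, Lemma \ref{linear}(1) gives
\begin{equation}\label{foot}
d_q\chi=\ip\eta\cdot\quad\text{on }T_qN.
\end{equation}
So the concave functions $\delta\,d_qh_l^N$ and $-\ip\eta\cdot$ sum to zero, and each of them is also convex. By Lemma \ref{linear}(2), $d_qh^N$ vanishes on the factor of $T_qN$ without lines. By Lemma \ref{coordinates} that factor is a point. Hence $T_qN$ is a flat of dimension $n-k$ in $T_qA$.

\emph{Few paths make $p$ critical.} Let $\Xi$ be the compact set of directions at $p$ of optimal paths. On $\{f_0>\varepsilon\}$, the function $f_0-\varepsilon$ is the distance to $\{f_0\le\varepsilon\}$, and the shortest paths from $p$ to this set are exactly the corresponding initial segments of optimal paths. The first variation formula gives
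\[d_pf=\min_{\xi\in\Xi}\ell_\xi,\qquad\text{where }\ell_\xi=d_pg-\ip\xi\cdot .\]
By Proposition \ref{morse}(a), every $\ell_\xi$ is nonnegative on $E$, and hence zero there. On each Euclidean half-space $E\times\R_{\ge0}u$ with $u\in T$, the function $\ell_\xi$ is superadditive. It follows that $\ell_\xi$ does not depend on the $E$-coordinate. We may therefore apply Lemma \ref{cara} to $T$. This gives optimal paths $\gamma_1,\dots,\gamma_j$ and weights $\lambda_a>0$ with sum $1$ such that
\begin{equation}\label{balance}
j\le n-I+1\qquad\text{and}\qquad\sum_a\lambda_a\ell_a\le0\ \text{ on }T_p .
\end{equation}
Here $\gamma_a$ has length $d_a$, endpoint $q_a$ and directions $\xi_a,\eta_a$, and $\ell_a=\ell_{\xi_a}$. Fix a sequence $r$ adapted to all $\gamma_a$.

\emph{Both ends admit tame variations.} Since $\ell_a=0$ on $E$, we have $|\ip{\xi_a}w|\le\varepsilon|w|$ there. By \eqref{foot} the same holds for $\eta_a$ on $T_{q_a}N$. So the norms associated with $\gamma_a$ satisfy $\|\cdot\|^2\ge\frac12|\cdot|^2$ on both flats.

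For $w\in E$ let $x=x(w)$ be given by Proposition \ref{morse}(a), with $x(0)=p$. Put $v=\log_px$ and $\Delta_a=|xq_a|-d_a+\ip{\xi_a}v$. By \eqref{taylor} for $g$,
\[0\le f(x)-f(p)\le\Delta_a+\ell_a(v)+\tfrac\varepsilon2|v|^2 .\]
With \eqref{balance} this gives $\sum\lambda_a\Delta_a\ge-\frac\varepsilon2|v|^2$. Each $\Delta_a$ is at most $O(r^2)$ by \eqref{hinge}, so each is also at least $-O(r^2)$. Thus $x(w)$ is tame for every $\gamma_a$.

For $w'\in T_{q_a}N$ choose $y=y_a(w')$ in $N$ with $r^{-1}\log_{q_a}y\to w'$, using shortest paths in $N$, and with $y_a(0)=q_a$. By \eqref{taylor} and \eqref{foot},
\begin{equation}\label{chi}
\chi(y)\le\chi(q_a)+\ip{\eta_a}{\log_{q_a}y}+\tfrac\varepsilon2|q_ay|^2 .
\end{equation}
Since $|py|+\chi(y)\ge d_a+\chi(q_a)$, this variation is tame too.

\emph{The index bound.} Let $F_a\subset E\times T_{q_a}N$ be given by Proposition \ref{second}. As $\|w\|=\|w'\|$ on $F_a$, it projects injectively onto a subspace $E_a\subset E$, and
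\[\dim E_a\ge I+(n-k)-(n-1)=I-(k-1).\]
Suppose that $0\neq w\in E_1\cap\dots\cap E_j$. For each $a$ take $w'$ with $(w,w')\in F_a$, and put $y=y_a(w')$. Estimate $f(x)\le|xy|+\chi(y)+g(x)$ by Proposition \ref{second}, \eqref{chi} and \eqref{taylor}. Since $d_a\ge8\varepsilon$, we get
\begin{align*}
f(x)-f(p)&\le\ell_a(v)+\Big(-\frac{d_a}2\|w\|^2+\frac\varepsilon2|w|^2+\frac\varepsilon2|w'|^2\Big)r^2+o(r^2)\\
&\le\ell_a(v)-\varepsilon|w|^2r^2+o(r^2).
\end{align*}
Averaging with the weights $\lambda_a$ and using \eqref{balance} gives $f(x)<f(p)$, a contradiction. So $E_1\cap\dots\cap E_j=0$, and
\[I\le j(k-1)\le(n-I+1)(k-1).\]
This means $I\le n+1-(n+1)/k$. As $I$ is an integer, $I\le n-\lfloor n/k\rfloor$. \qed

\section{Counterexamples}\label{counter}

\subsection{The construction}

Fix $k\ge2$ and $n\ge2k+1$. Put $m=\lceil n/k\rceil\ge3$ and $e=mk-(n+1)$, so that $-1\le e\le k-2$. Define integers $a,b,c$ and a group $K$ by the following table.
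\[
\begin{array}{l|l|ccc|l}
\text{case}&\text{write}&a&b&c&K\\ \hline
e=-1& &k&0&1&\Z_2\subset\SO(2)\\
e\ge0,\ m=3&e=2b+\beta,\ 0\le\beta\le1&k-b&b&0&\SO(2)^\beta\\
e\ge0,\ m\ge4&e=3\alpha+\beta,\ 0\le\beta\le2&k&0&0&\SO(3)^\alpha\times\SO(2)^\beta
\end{array}
\]
In the first two rows put $\alpha=0$. The group $K$ embeds in $\SO(a)$ by block diagonal matrices; in the last row this uses $3\alpha+2\beta\le e+2\le k$. If $k\ge3$, then $a\ge3$. In all cases
\begin{equation}\label{numbers}
a+b=k,\qquad ma+b+c-\dim K=n+1,\qquad m+c=\lfloor n/k\rfloor+1 .
\end{equation}

Let $C$ be the Euclidean cone over the round $(a-1)$-sphere of radius $1/3$. We identify it with $\R^a$ as an $\mathrm O(a)$-space. In the cone metric, any two nonzero vectors of $C$ have positive scalar product. Put
\[X=C^m\times\R^b\times\R^c,\qquad Y=\{(x,z,t)\in X: z=0\text{ and }x_i=0\text{ for some }i\}.\]
We define a compact group $G$ of isometries of $X$ preserving $Y$.

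For $k\ge3$ let $G=S_m\times K$. The group $K$ acts simultaneously on all $x_i$, and if $c=1$ its generator also changes the sign of $t$. A permutation $\sigma$ permutes the $x_i$, and if $b\ge1$ it multiplies the first coordinate of $z$ by $\sgn(\sigma)^{a-1}$.

For $k=2$ we have $a=2$, $b=0$ and $\dim K=0$. Identify $C^m$ with $\C^m$. Let $G$ be the group of signed permutation matrices of determinant $1$, extended by $(x,t)\mapsto(\bar x,-t)$ if $c=1$.

Let $A$ and $N$ be the unit spheres of $X/G$ and $Y/G$, with the angle metric. As a quotient of a spherical join, $A$ is a compact Alexandrov space with $\Curv\ge1$ \cite{BGP92}.

\begin{lemma}\label{convex}
$N$ is totally convex in $A$.
\end{lemma}

\begin{proof}
We use the exchange argument of \cite[Section 3.2]{NW26}. Lift a shortest path between two points of $N$ to the unit sphere of $X$. Its endpoints $(x,0,t)$ and $(y,0,t')$ maximize the scalar product between their orbits. This product is nonnegative, since $G$ can change the sign of $t'$. So the lift has length at most $\pi/2$, and it is the radial projection of a shortest path in $X$.

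If $x$ and $y$ had no common zero entry, there would be $i\ne j$ with $x_i=0\ne y_i$ and $y_j=0\ne x_j$. Some element of $G$ exchanges $y_i$ and $y_j$ and changes nothing else; for $k=2$ we place the required sign on the zero entry. This increases the scalar product by $\ip{x_j}{y_i}>0$, which is impossible. So $x_i=y_i=0$ for some $i$. This coordinate and $z$ then vanish along every shortest path in the product $X$ between the two endpoints.
\end{proof}

Note that $Y/G$ is homeomorphic to $(C^{m-1}\times\R^c)/G'$. Here $G'=S_{m-1}\times K$ for $k\ge3$. For $k=2$, $G'$ consists of all signed permutation matrices of size $m-1$, extended as before if $c=1$. Under the identification $C=\R^a$ all our actions are linear, so the orbit spaces are semialgebraic. Call an action \emph{free in codimension one} if the non-free orbits form a set of codimension at least $2$ in the orbit space.

\begin{lemma}\label{free}
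The actions of $G$ on $X$ and on $(\Sph^{a-1})^m\times\R^b$, and of $G'$ on $C^{m-1}\times\R^c$, are free in codimension one.
\end{lemma}

\begin{proof}
The identity components of the groups act trivially on $\R^b$ and $\R^c$, so it suffices to prove the claim without these factors.

Let $k\ge3$ and $j\in\{m-1,m\}$. Then $j\ge2$, and $j\ge3$ if $\alpha>0$. Consider first $K$ alone. The space $(\R^a)^j/K$ is the product of a vector space and the orbit spaces of the factors of $K$. For $\SO(2)$ or $\Z_2$ acting on $(\R^2)^j$, only the origin is not free; it has codimension at least $2j-1\ge 3$ in the quotient. For $\SO(3)$ acting on $(\R^3)^j$, the non-free points are the collinear tuples; they have codimension $2j-3\ge3$ in the quotient. The same bounds hold for $(\Sph^{a-1})^m/K$, since its product with $(0,\infty)^m$ is open in $(\R^a)^m/K$.

Now let $x$ have trivial stabilizer in $K$ and be fixed by $(\sigma,\kappa)\in S_j\times K$ with $\sigma\ne1$. Then $\kappa^{j!}=1$, so the $\SO(2)$-components of $\kappa$ lie in a finite set. Choose $i$ with $\sigma(i)\ne i$. The point $x_{\sigma(i)}=\kappa x_i$ is confined to a set of dimension at most $2\alpha$ determined by $x_i$. Such $x$ therefore form a set of codimension at least $a-1-2\alpha$, both in $(\R^a)^j$ and in $(\Sph^{a-1})^j$. This number is at least $2$, because $a\ge3$ and $a\ge3\alpha+2$. The orbits of these points have full dimension, so the codimension is the same in the quotient.

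Let $k=2$. A nontrivial complex linear or antilinear map of $\C^j$, $j\ge2$, has a fixed space of real codimension at least $2$. It remains to consider the torus $(\Sph^1)^m$. If a signed permutation fixes a point of it, then the signs multiply to $1$ along each cycle. For a nontrivial matrix of determinant $1$, the underlying permutation is then even and nontrivial. It has at most $m-2$ cycles, and their number is the dimension of the fixed set. For an antilinear element, the dimension of the fixed set is at most the number of cycles of even length, which is at most $\lfloor m/2\rfloor\le m-2$.
\end{proof}

\subsection{Proof of Theorem B}

By Lemmas \ref{convex} and \ref{free} and by \eqref{numbers}, $A$ and $N$ are Alexandrov spaces of dimensions $n$ and $n-k$. Both are manifolds without boundary outside a closed set of codimension at least $2$. A nonempty Alexandrov boundary has codimension $1$, so both spaces are closed.

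The set $X\setminus Y$ is given by $(\min_i|x_i|,z)\ne(0,0)$. Shrink $t$ to zero, and shrink every $x_i$ radially to length $\min_j|x_j|$. This is a $G$-equivariant deformation retraction of $X\setminus Y$ onto the punctured cone over the join $(\Sph^{a-1})^m*\Sph^{b-1}$, where $\Sph^{-1}=\emptyset$. Hence
\[A\setminus N\simeq Q=\big((\Sph^{a-1})^m*\Sph^{b-1}\big)/G .\]
By \eqref{numbers}, the compact semialgebraic set $Q$ has dimension
\[D=m(a-1)+b-\dim K=n+1-m-c=n-\lfloor n/k\rfloor .\]

The complement of $\Sph^{b-1}$ in the join is $(\Sph^{a-1})^m\times\R^b$. Let $Q_0\subset Q$ be the set of free orbits in it, an open subset which is a $D$-manifold. By Lemma \ref{free}, and since $b-1\le D-2$, the set $Q\setminus Q_0$ has dimension at most $D-2$. Triangulate $Q$ with $Q\setminus Q_0$ as a subcomplex. Every $(D-1)$-simplex then lies in exactly two $D$-simplices. The sum of all $D$-simplices is a nonzero cycle of top dimension over $\Z_2$, so $H_D(Q;\Z_2)\ne0$.

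Finally let $k\ge3$, and suppose that $a$ is odd or $b\ge1$. A permutation $\sigma$ acts on $(\Sph^{a-1})^m$ with degree $\sgn(\sigma)^{a-1}$, so $G$ preserves the orientation of $(\Sph^{a-1})^m\times\R^b$. Its adjoint action preserves orientation too, and thus $Q_0$ is orientable. The coherently oriented $D$-simplices form a cycle with coefficients $\pm1$, so $H_D(Q;R)\ne0$ for every nonzero ring $R$. If $k=a+b$ is odd, then $a$ is odd or $b\ge1$. If $k\ge4$ and $n=2k+1$, then $m=3$ and $e=k-2\ge2$, so $b\ge1$. This covers the stated cases. \qed

\end{document}
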